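\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\i{\mathrm i}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\1{{\bf 1}}
\def\cC{\mathcal C}
\def\cN{\mathcal N}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\cI{\mathcal I}
\def\eps{\varepsilon}
\newcommand{\noi}{\noindent}
\newcommand{\limfdd}{\stackrel{\rm fdd}{\longrightarrow}}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1.}}

\begin{document}

\title{Aggregated regenerative inputs and Poisson shot noise\\ have the same scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study random fields obtained by summing $O(M)$ independent copies of a stationary regenerative input, integrated over time intervals of length $O(\lambda)$, as $M,\lambda\to\infty$. For any relative growth of $M$ and $\lambda$, any normalization and any linear centering, we prove that such a field converges if and only if the same is true for the Poisson shot noise whose pulse is one centered cycle. The two limits coincide. The only assumptions are a finite mean cycle length and a nondegeneracy condition which cannot be dropped. Functional convergence on the plane passes from the shot noise to the regenerative input, but not conversely. As an application we obtain Gaussian, stable and intermediate limits for unbounded pulses, allowing slowly varying factors and infinite variance. This answers questions of Leipus, Pilipauskait\.e and Surgailis. The intermediate limit is governed by the shape of long cycles and in general is not the Telecom field. It may fail to exist even when the Gaussian and stable limits both exist.

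\medskip
{\small\noi{\it Keywords:} regenerative process, shot-noise process, aggregation, heavy tails, scaling transition, intermediate limit, Telecom process, functional convergence, ON/OFF process, renewal-reward process}
\end{abstract}

\section{Introduction}

Long memory and heavy tails in network traffic are commonly explained by superposing many independent sources with occasional very long periods of activity \cite{TWS,MRRS,KT}. Let $X_1,X_2,\dots$ be independent copies of a stationary input $X$. The aggregated traffic is described by the random field (RF)
\begin{equation}\label{An}
A_n(x,y):=d_n^{-1}\sum_{i=1}^{\lfloor M_ny\rfloor}\int_0^{\lambda_nx}(X_i(t)-c_n)\,\d t,\qquad (x,y)\in\R_+^2.
\end{equation}
Throughout, the time scale $\lambda_n$ and the integer $M_n$ tend to infinity, $d_n>0$ is a normalization, and $c_n\in\R$ is a centering, usually $\E X:=\E X(0)$.

For the classical heavy-tailed inputs and $M_n\sim\lambda_n^\gamma$ there is a critical exponent $\gamma_0$. The limit of \eqref{An} is a fractional Brownian sheet (FBS) if $\gamma>\gamma_0$, a stable L\'evy sheet if $\gamma<\gamma_0$, and an `intermediate' Poisson integral if $\gamma=\gamma_0$. For Poisson shot-noise inputs the characteristic function (ch.f.) is explicit and the theory is detailed \cite{MRRS,KT,PS,LPS}. Regenerative inputs have been treated by separate arguments for each model and regime. Fast and slow growth were studied in \cite{MRRS} for ON/OFF sources, in \cite{PTL} for renewal-reward processes, and in \cite{MS} for inputs driven by marked point processes. The intermediate (Telecom) limit was found in \cite{GK} for renewal counting processes, and in \cite{DK} for ON/OFF sources with independent periods and different tail indices.

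The closest work to ours is that of Leipus, Pilipauskait\.e and Surgailis \cite{LPS}. They consider a general regenerative input with cycle length $Z$ and pulse $W(t)$, $0\le t<Z$. Their Theorems 4--6 give sufficient conditions for the three limits when $W$ is bounded and $\P(Z>t)\sim ct^{-\alpha}$, $1<\alpha<2$. The intermediate limit is obtained only when $\int_0^ZW(t)\d t$ has a lighter tail than $Z$, by reduction to \cite{GK}. They list as open the intermediate limit without this restriction, unbounded and infinite variance inputs, slowly varying factors, and functional convergence on the plane.

We show that the agreement between regenerative and Poisson models, observed in these works, is a general fact which does not depend on regular variation. Let $\mu:=\E Z<\infty$, and let $A_n^*$ be the aggregate of the shot noise with arrival rate $1/\mu$ and pulse
\begin{equation}\label{centered}
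(W(t)-c_n)\1(0\le t<Z).
\end{equation}
Our main result, Theorem \ref{thmeq}, states that for every RF $\mathcal V$
\begin{equation}\label{main}
A_n\limfdd \mathcal V\qquad\Longleftrightarrow\qquad A_n^*\limfdd \mathcal V,
\end{equation}
provided that the cycle average $Z^{-1}\int_0^ZW(t)\d t$ is not a.s.\ constant, or that $d_n/\sqrt{M_n}\to\infty$. No moment of $W$ is required, the law of $Z$ may be lattice, and the dependence between $Z$ and $W$ is arbitrary. In particular, \eqref{main} gives a necessary and sufficient condition for convergence of \eqref{An} in terms of a single cycle (Corollary \ref{corcrit}).

The paper is organized as follows. Section \ref{s:lim} describes the limit RFs. Section \ref{s:shot} derives them for shot noise when long pulses have a limiting shape (Theorem \ref{thmshot}). Section \ref{s:regen} proves \eqref{main}, transfers functional convergence from $A_n^*$ to $A_n$ (Theorem \ref{thmfun}), and deduces explicit limits for regenerative inputs (Corollary \ref{corregen}). Section \ref{s:ex} treats renewal-reward, ON/OFF and workload processes. It also contains three counterexamples: the intermediate limit need not exist, nondegeneracy is needed in \eqref{main}, and the converse of Theorem \ref{thmfun} is false.

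Two questions are not pursued. Corollary \ref{corcrit} applies in boundary cases such as $\varrho=2H-1$ below, but we do not evaluate those limits. Also, a stable L\'evy sheet has jumps in $x$, so it cannot be a limit in our function space, and we do not discuss weaker topologies.

\smallskip

{\it Notation.} $\limfdd$ is convergence of finite-dimensional distributions, and $C$ is a constant that may change from line to line. The index $n$ is often omitted. $\|\cdot\|_q$ is the norm of $L^q(\R)$ and $\|\cdot\|$ is the supremum norm. We put $\Psi(z):=\e^{\i z}-1-\i z$; this function is Lipschitz and $|\Psi(z)|\le2|z|^q$ for $1\le q\le2$. A RF on $[0,1]^2$ is viewed as the path $y\mapsto A(\cdot,y)$ in $\D:=D([0,1],C[0,1])$, with the Skorokhod $J_1$ topology. Random signs are independent and uniform on $\{-1,1\}$.

\section{Limit random fields}\label{s:lim}

Fix $\varrho>1$ and $H>0$ such that $\alpha:=\varrho/H\in(1,2)$. Let $\Phi$ be a random element of $C[0,1]$ with $\Phi(0)=0$, and set
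$$
\nu(\d r,\d\varphi):=\varrho r^{-\varrho-1}\d r\,\P(\Phi\in\d\varphi),\qquad r>0 .
$$
Each $\varphi$ is extended to $\R$ by $0$ on the left and by $\varphi(1)$ on the right. For a step function $f=\sum_{j=1}^m\theta_j\1_{(0,x_j]}$ write
$$
k_f(u,r,\varphi):=\sum_{j=1}^m\theta_j\Big\{\varphi\Big(\frac{x_j-u}r\Big)-\varphi\Big(-\frac ur\Big)\Big\},\qquad k_x:=k_{\1_{(0,x]}} .
$$
Each RF $\mathcal V$ below has stationary independent increments in $y$. It is therefore determined by the exponent $\cI(f):=\log\E\exp\{\i\sum_j\theta_j\mathcal V(x_j,1)\}$. Absolute convergence of the integrals is established in the proof of Theorem \ref{thmshot}, under the respective assumptions.

The {\it intermediate RF} is
\begin{equation}\label{J}
J_\Phi(x,y):=\int_{\{0<v\le y\}}r^Hk_x(u,r,\varphi)\,\widetilde N(\d u,\d v,\d r,\d\varphi),\qquad
\cI(f)=\iint\Psi(r^Hk_f)\,\d u\,\d\nu,
\end{equation}
where $\widetilde N$ is a compensated Poisson measure with intensity $\d u\,\d v\,\d\nu$, $u\in\R$. For absolutely continuous $\Phi$ it belongs to the class introduced for shot noise in \cite[Sec.~2]{LPS}. The choice $\Phi(s)=s$, $H=1$ gives the Telecom RF.

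If $\varrho>2H-1$, put $H_1:=H-\frac{\varrho-1}2\in(\frac12,1)$ and $\sigma_\Phi^2:=\iint(r^Hk_1)^2\d u\,\d\nu$. By scaling, $\iint(r^Hk_x)^2\d u\,\d\nu=\sigma_\Phi^2x^{2H_1}$. Hence
\begin{equation}\label{B}
\cI(f)=-\frac12\iint(r^Hk_f)^2\,\d u\,\d\nu
\end{equation}
is the exponent of $\sigma_\Phi B_{H_1,1/2}$, where $B_{H_1,1/2}$ is the standard FBS. Next,
\begin{equation}\label{L}
\cI(f)=\iint\Psi(r^H\varphi(1)f(u))\,\d u\,\d\nu
\end{equation}
is the exponent of a centered $\alpha$-stable L\'evy sheet $L_\alpha$. The L\'evy measure of $L_\alpha(1,1)$ has tails $z^{-\alpha}\E(\Phi(1))_\pm^\alpha$. Finally, if $\varrho<2H-1$ and $\Phi$ is absolutely continuous, then
\begin{equation}\label{slope}
\cI(f)=\int r\int_0^1\Psi\Big(r^{H-1}\varphi'(s)\sum_j\theta_jx_j\Big)\d s\,\d\nu
\end{equation}
is the exponent of $x\widetilde L_\beta(y)$, where $\widetilde L_\beta$ is a centered stable L\'evy process of index $\beta:=\frac{\varrho-1}{H-1}\in(1,2)$. Zero limits are allowed.

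The following known result reduces convergence in $\D$ to the line $y=1$.

\begin{lem}[de Acosta \cite{dA}]\label{lemdA}
For each $n$ let $\eta_{n,i}$, $i\le M_n$, be i.i.d.\ in $C[0,1]$, where $M_n\to\infty$. If $\sum_{i\le M_n}\eta_{n,i}$ converges in law, then $y\mapsto\sum_{i\le M_ny}\eta_{n,i}$ converges in $\D$ to the $C[0,1]$-valued L\'evy process which has the limit law at $y=1$.
\end{lem}

In fact, \cite{dA} couples the partial sums with the values of this L\'evy process at the points $i/M_n$, so that the maximal error tends to $0$ in probability.

\section{Shot-noise inputs}\label{s:shot}

Let $Z>0$ have finite mean $\mu$ and tail $\bar F(t):=\P(Z>t)$. Let $V$ be a random element of $L^1(\R)$ vanishing outside $[0,Z)$. Consider
$$
X^*(t):=\sum_jV_j(t-T_j^*),
$$
where $\{T_j^*\}$ is a Poisson process of rate $1/\mu$, marked by independent copies of $(Z,V)$. In this section $A_n^*$ denotes \eqref{An} for the input $X^*$ centered by its mean. With $\varrho,H,\alpha$ as in Section \ref{s:lim}, we assume the following.

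\begin{itemize}
\item[(A1)] $\bar F$ varies regularly with index $-\varrho$, and $b:\R_+\to\R_+$ is continuous and varies regularly at infinity with index $H$.
\item[(A2)] Conditionally on $Z>t$, the {\it profile} $\Phi_Z(s):=b(Z)^{-1}\int_0^{sZ}V(v)\d v$ converges in law in $C[0,1]$ to $\Phi$, as $t\to\infty$.
\item[(A3)] For some $p>\alpha$, $\E[\|V\|_p^p;Z\le1]<\infty$ and
$\E[\|V\|_p^p;\,t<Z\le2t]\le Ct^{1-p}b(t)^p\bar F(t)$, $t\ge1$.
\end{itemize}

\begin{theorem}\label{thmshot}
Assume {\rm(A1)--(A3)} and let $\kappa_n:=M_n\lambda_n\bar F(\lambda_n)/\mu$.

\smallskip
\noi(i) Let $\kappa_n\to\infty$, $\varrho>2H-1$ and $p>2$. Then $A_n^*\limfdd\sigma_\Phi B_{H_1,1/2}$ with $d_n=b(\lambda_n)\kappa_n^{1/2}$.

\smallskip
\noi(ii) Let $\kappa_n\to0$. Then $A_n^*\limfdd L_\alpha$ with $d_n=b(z_n)$, where $M_n\lambda_n\bar F(z_n)\to\mu$.

\smallskip
\noi(iii) Let $\kappa_n\to\kappa\in(0,\infty)$. Then $A_n^*(x,y)\limfdd J_\Phi(x,\kappa y)$ with $d_n=b(\lambda_n)$.

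\smallskip
\noi(iv) Let $\kappa_n\to\infty$, $\varrho<2H-1$ and $p>\beta$, and let {\rm(A2)} hold in the stronger norm $\|\varphi'\|_1$. Then $A_n^*(x,y)\limfdd x\widetilde L_\beta(y)$ with $d_n=\lambda_nb(z_n)/z_n$, where $z_n\to\infty$ and $M_nz_n\bar F(z_n)\to\mu$.

\smallskip
\noi In cases (i) and (iii) the convergence also holds in $\D$.
\end{theorem}

Condition (A3) says that a pulse of length $t$ has height $O(b(t)/t)$ in $p$th mean. For bounded pulses and $b(t)=t$ it holds for all $p$. Unlike \cite[Thm.~2(iii)]{LPS}, (A2) asks for weak convergence only, with no densities. On the other hand, that theorem admits pulses whose effective duration is not $Z$, so neither result contains the other. The proof follows the usual ch.f.\ method for Poisson inputs \cite{KT,LPS}. A limit of type (iv) appears in \cite{PS} for rectangular pulses.

\medskip

\noi{\bf Proof.} Put $z:=\lambda$ in cases (i) and (iii), and $z:=z_n$ otherwise. Then $z\to\infty$. By regular variation, $z/\lambda\to0$ in (ii) and $z/\lambda\to\infty$ in (iv). Fix $f$ as in Section \ref{s:lim} and let $h(u):=\int f((u+s)/\lambda)V(s)\d s$. Since the sources are i.i.d., convergence of finite-dimensional distributions follows once we show that
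\begin{equation}\label{In}
\cI_n:=\log\E\exp\Big\{\i\sum_j\theta_jA_n^*(x_j,1)\Big\}=\frac M\mu\,\E\int_\R\Psi(h(u)/d)\,\d u\ \to\ \cI(f).
\end{equation}

\step1 {\it Pulses much shorter or longer than $z$.} Let $1\le q\le p\wedge2$ and $0\le\delta\le q-1$. By H\"older's inequality, (A3) holds with $q$ in place of $p$. By Young's inequality and $\|V\|_1^q\le Z^{q-1}\|V\|_q^q$, for every $\lambda>0$,
$$
\|h\|_q^q\le C\min(\lambda Z^{q-1},\lambda^q)\|V\|_q^q\le C\lambda^{1+\delta}Z^{q-1-\delta}\|V\|_q^q .
$$
The function $\psi(t):=t^{-\delta}b(t)^q\bar F(t)$ varies regularly with index $qH-\varrho-\delta$. Summing over dyadic ranges of $Z$ and using Potter's bounds, we get for $t\ge1$
\begin{equation}\label{tails}
\begin{aligned}
\E[\|h\|_q^q;Z\le t]&\le C\lambda^{1+\delta}\psi(t)\quad\text{if }\delta<qH-\varrho,\\
\E[\|h\|_q^q;Z>t]&\le C\lambda^{1+\delta}\psi(t)\quad\text{if }\delta>qH-\varrho .
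\end{aligned}
\end{equation}
Use the first bound with $t=\epsilon z$ and the second with $t=z/\epsilon$, choosing $(q,\delta)$ as follows:
\begin{center}
\begin{tabular}{c|ccc}
&(i)&(ii), (iii)&(iv)\\\hline
$Z\le\epsilon z$&$(2,0)$&$(p\wedge2,0)$&$(p\wedge2,(p\wedge2)-1)$\\
$Z>z/\epsilon$&$(2,1)$&$(1,0)$&$(1,0)$
\end{tabular}
\end{center}
For each entry $M\lambda^{1+\delta}\psi(z)/d^q$ is bounded. Therefore
\begin{equation}\label{trunc}
\lim_{\epsilon\to0}\limsup_n\ M\,\E\Big[\int|\Psi(h(u)/d)|\,\d u;\ Z/z\notin(\epsilon,1/\epsilon]\Big]=0 .
\end{equation}

\step2 {\it The remaining pulses.} We have $h(\lambda u)=b(Z)k_f(u,Z/\lambda,\Phi_Z)$. So the part of $\cI_n$ with $Z/z\in(\epsilon,1/\epsilon]$ equals $\int G_n\d\nu_n$, where
$$
G_n(r,\varphi):=\frac{M\lambda\bar F(z)}\mu\int_\R\Psi\Big(\frac{b(rz)}d\,k_f\Big(u,\frac{rz}\lambda,\varphi\Big)\Big)\d u
$$
and $\nu_n$ is the restriction of $\P((Z/z,\Phi_Z)\in\cdot)/\bar F(z)$ to $\epsilon<r\le1/\epsilon$. By (A1) and (A2), $\E[g(\Phi_Z);Z>rz]/\bar F(z)\to r^{-\varrho}\E g(\Phi)$ for $r>0$ and bounded continuous $g$. Thus $\nu_n$ converges weakly to the corresponding restriction of $\nu$.

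Let $r_n\to r>0$ and $\varphi_n\to\varphi$. Then $b(r_nz)/b(z)\to r^H$. In cases (i)--(iii) the functions $k_f(\cdot,r_nz/\lambda,\varphi_n)$ are uniformly bounded and supported in a fixed interval. They converge a.e.\ to $k_f(\cdot,r,\varphi)$ in (i) and (iii), and to $\varphi(1)f$ in (ii). In case (iv) substitute $u=-Rs$, where $R:=r_nz/\lambda\to\infty$, and note that
$$
R\,k_f(-Rs,R,\varphi_n)=\sum_j\theta_jR\{\varphi_n(s+x_j/R)-\varphi_n(s)\}\to\varphi'(s)\sum_j\theta_jx_j\quad\text{in }L^1(\R).
$$
Hence in cases (i)--(iv), $G_n(r_n,\varphi_n)$ tends to the $\nu$-integrand of \eqref{B}, \eqref{L}, $\kappa$ times \eqref{J}, and \eqref{slope}, respectively.

By Young's inequality, $|G_n|\le C_\epsilon\|\varphi'\|_1^2$ in (i), and $|G_n|\le C_\epsilon\|\varphi'\|_1$ otherwise. Also $\sup_n\int\|\varphi'\|_1^p\d\nu_n<\infty$ by (A3). This gives uniform integrability, so the extended continuous mapping theorem allows us to pass to the limit in $\int G_n\d\nu_n$. The same argument with $|\Psi|$ in place of $\Psi$, together with \eqref{trunc}, shows that the limit integrals converge absolutely. Letting $\epsilon\to0$ proves \eqref{In}.

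\step3 {\it Tightness.} Take $q=2$ in (i), and $q$ slightly larger than $\alpha$ in (iii). Then $0<\delta_1<qH-\varrho<q-1$ for some $\delta_1$. By the von Bahr--Esseen inequality, the $q$th absolute moment of a compensated Poisson integral is at most twice the integral of the $q$th absolute power of its integrand. Apply \eqref{tails} with $f=\1_{(0,1]}$, with $\lambda x$ in place of $\lambda$, with $t=\lambda$, and with $\delta=\delta_1$ and $\delta=q-1$, respectively. We obtain
$$
\E|A_n^*(x,1)|^q\le CM\lambda b(\lambda)^q\bar F(\lambda)d^{-q}(x^{1+\delta_1}+x^q)\le Cx^{1+\delta_1},\qquad 0<x\le1 .
$$
The increments in $x$ are stationary, so $A_n^*(\cdot,1)$ is tight in $C[0,1]$ by Kolmogorov's criterion. Lemma \ref{lemdA} completes the proof. \hfill$\Box$

\section{Regenerative inputs}\label{s:regen}

A {\it cycle} is a pair $\cC=(Z,W)$, where $Z>0$, $\mu=\E Z<\infty$, and $W$ is a random element of $L^1(\R)$ vanishing outside $[0,Z)$. Put $\cW:=\int W(t)\d t$. The stationary regenerative input is $X(t)=\sum_{j\in\Z}W_j(t-T_j)$. Here the cycle $\cC_j=(Z_j,W_j)$ starts at $T_j$, and $T_{j+1}=T_j+Z_j$. Its law is characterized by the Palm formula (see \cite{Th})
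\begin{equation}\label{palm}
\E\sum_jG\big(T_j,(\cC_{j+k})_{k\in\Z}\big)=\frac1\mu\int_\R\E\,G\big(u,(\cC^0_k)_{k\in\Z}\big)\d u,\qquad G\ge0,
\end{equation}
where $\cC_k^0=(Z_k^0,W_k^0)$ are i.i.d.\ copies of $\cC$. Let $S_m:=Z_0^0+\dots+Z_{m-1}^0$, $S_0:=0$, and let $U:=\sum_{m\ge0}\P(S_m\in\cdot)$ be the renewal measure. Recall that $U([s,s+t])\le U([0,t])\le C(1+t)$.

From now on $A_n$ is the RF \eqref{An} for this input. Set
$$
w(s):=\frac{W(s)-c_n}{d_n}\,\1(0\le s<Z),\qquad\xi:=\int w(s)\d s,\qquad h_t(u,\cC):=\int_0^tw(s-u)\d s .
$$
Then $A_n(x,y)$ is the sum of $\lfloor My\rfloor$ independent copies of $\sum_jh_{\lambda x}(T_j,\cC_j)$. We define $A_n^*$ in the same way, replacing $\{(T_j,\cC_j)\}$ by a Poisson process of rate $1/\mu$ with i.i.d.\ marks distributed as $\cC$. Thus $A_n^*$ is the normalized aggregate of the shot noise with pulse \eqref{centered}, with no further centering. All these sums are finite, because the expected number of cycles meeting $[0,t]$ is $1+t/\mu$.

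\subsection{Finite-dimensional limits}

\begin{theorem}\label{thmeq}
Let $\lambda_n,M_n\to\infty$, $c_n\in\R$ and $d_n>0$. Assume that
\begin{equation}\label{N}
\cW/Z\ \text{ is not a.s.\ constant,}\qquad\text{or}\qquad d_n/\sqrt{M_n}\to\infty .
\end{equation}
Then the finite-dimensional distributions of $A_n$ converge if and only if those of $A_n^*$ do, and the limits coincide.

More precisely, suppose that for each $x$ in a set $\cX\subset\R_+$ at least one of the sequences $A_n(x,1)$, $A_n^*(x,1)$ is tight. Then, at any finite set of points of $\cX\times\R_+$, the difference between the joint ch.f.s of $A_n$ and $A_n^*$ tends to $0$.
\end{theorem}

The ch.f.\ of $A_n^*$ is explicit, and convergence of infinitely divisible laws is equivalent to convergence of their exponents to a limit continuous at $0$. This gives the following criterion.

\begin{cor}\label{corcrit}
Under \eqref{N}, the finite-dimensional distributions of $A_n$ converge if and only if, for all $x_1,\dots,x_m>0$,
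$$
\frac{M_n}\mu\int_\R\E\Big[\exp\Big\{\i\sum_{j=1}^m\theta_jh_{\lambda_nx_j}(u,\cC)\Big\}-1\Big]\d u
$$
converges for every $\theta\in\R^m$ to a function continuous at $\theta=0$. This function is the exponent of the limit RF.
\end{cor}

The proof of Theorem \ref{thmeq} rests on two lemmas. The first bounds the interaction between different cycles of one source by a product of two norms. The second shows that each norm is $o(M^{-1/2})$, so that the interaction stays negligible after summing over $M$ sources. We use the Wiener amalgam norm
$$
\|g\|_*:=\sum_{k\in\Z}\Big(\int_k^{k+1}|g(u)|^2\d u\Big)^{1/2}\ \ge\ \|g\|_1,
$$
which avoids any smoothness assumption on the law of $Z$.

\begin{lem}\label{lemtwo}
Let $h(u,\cC)$ be real, measurable, and zero unless $-Z<u<\ell$, for some $\ell>0$. Put
$$
a^+(u):=\E\,\e^{\i h(u,\cC)}-1,\qquad a^-(u):=\E\,\e^{\i h(u-Z,\cC)}-1 .
$$
Then
$$
\Big|\E\exp\Big\{\i\sum_jh(T_j,\cC_j)\Big\}-1-\frac1\mu\int a^+(u)\d u\Big|\le\frac{U([0,2])}\mu\,\|a^+\|_*\|a^-\|_* .
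$$
\end{lem}

\noi{\bf Proof.} Let $e_j:=\e^{\i h(T_j,\cC_j)}$. Telescoping twice gives
\begin{equation}\label{tele}
\prod_je_j-1=\sum_k(e_k-1)+\sum_{j<k}(e_j-1)(e_k-1)\prod_{j<l<k}e_l .
\end{equation}
By \eqref{palm}, the first sum has mean $\mu^{-1}\int a^+$. A nonzero term of the double sum has $0<T_{j+1}\le T_k<\ell$. The expected number of such terms is at most $\ell U([0,\ell])/\mu$, which justifies Fubini's theorem below.

Apply \eqref{palm} at the epoch $v=T_{j+1}$, and put $m:=k-j-1\ge0$. Condition on the intermediate cycles $\cC_0^0,\dots,\cC_{m-1}^0$. The product over $l$ is then a constant of modulus $1$. The two outer factors are conditionally independent, with means $a^-(v)$ and $a^+(v+S_m)$. Hence the mean of the double sum is bounded in modulus by
$$
\frac1\mu\int U(\d t)\int|a^-(v)|\,|a^+(v+t)|\,\d v .
$$
Write $a_k^\pm:=a^\pm\1_{[k,k+1)}$. Then $\int|a_k^-(v)a_l^+(v+t)|\d v\le\|a_k^-\|_2\|a_l^+\|_2\1(|t-l+k|<1)$. Integrate in $t$ and sum over $k,l$. \hfill$\Box$

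\medskip

Let $\tau(z):=(z\wedge1)\vee(-1)$ and define
$$
K(t):=\int\E\,\tau(h_t(u,\cC))^2\d u,\qquad Q(t):=K(t)+\Big|\int\E\,\tau(h_t(u,\cC))\,\d u\Big| .
$$
If $Z\le t/2$ and $0\le u\le t/2$, then $h_t(u,\cC)=\xi$. Therefore
\begin{equation}\label{Klow}
t\,\E[\tau(\xi)^2;Z\le t/2]\le2K(t).
\end{equation}
For $L\ge1$ let $B_L:=\{Z+\|W\|_1>L\}$ and $\epsilon_L:=(\E[Z+1;B_L])^{1/2}$. The number $\epsilon_L$ does not depend on $n$, and it tends to $0$ as $L\to\infty$ because $\E Z<\infty$. Put
$$
\Gamma_L(t):=5\epsilon_L\sqrt{K(t)}+8L(L+1)\frac{1+|c|}d .
$$

\begin{lem}\label{lemnorm}
Let $t\ge1$, and let $\chi$ be $\tau$ or $\tau^2$. Let $g(u)$ be either $\E\chi(h_t(u,\cC))$ or $\E\chi(h_t(u-Z,\cC))$, and let $\bar g:=\E[\chi(\xi);Z\le t/2]$. Then
$$
t|\bar g|\le Q(t)+\Gamma_L(t),\qquad\|g\|_*\le2Q(t)+3\Gamma_L(t).
$$
\end{lem}

\noi{\bf Proof.} We have $|\int g|\le Q(t)$ and $\|\1_{[0,t]}\|_*\le2t$. So it suffices to prove
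\begin{equation}\label{flat}
\|g-\bar g\1_{[0,t]}\|_*\le\Gamma_L(t).
\end{equation}
The function in \eqref{flat} equals $\E\Delta(u)$, where
$$
\Delta(u):=\chi(h_t(u',\cC))-\chi(\xi)\1(Z\le t/2)\1_{[0,t]}(u)
$$
and $u'$ is $u$ or $u-Z$, respectively. Since $|\chi|\le|\tau|$, \eqref{Klow} gives $\int\E\Delta(u)^2\d u\le6K(t)$.

Let $r(u):=|u|\wedge|t-u|$. If $Z\le r(u)$, then $\Delta(u)=0$. Indeed, for $u\in[0,t]$ the cycle then lies inside $[0,t]$ and $Z\le t/2$, while for other $u$ it lies outside $(0,t)$. Let $r_k$ be the minimum of $r$ on $[k,k+1]$. For any $s>0$ at most $4(s+1)$ integers $k$ satisfy $r_k<s$. Two applications of the Cauchy--Schwarz inequality yield
$$
\big\|\E[\Delta(\cdot);B_L]\big\|_*\le\sum_k\P(B_L,Z>r_k)^{1/2}\Big(\int_k^{k+1}\E\Delta(u)^2\d u\Big)^{1/2}\le2\epsilon_L\sqrt{6K(t)} .
$$
Outside $B_L$ we have $|\Delta(u)|\le2\|w\|_1\1(r(u)<L)$ and $\|w\|_1\le L(1+|c|)/d$. This part contributes at most $8L(L+1)(1+|c|)/d$, which proves \eqref{flat}. \hfill$\Box$

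\medskip

\noi{\bf Proof of Theorem \ref{thmeq}.} It suffices to prove the second assertion. In Steps 1 and 2 we assume, instead of tightness, that
\begin{equation}\label{MQ}
\sup_nMQ(\lambda x)<\infty,\qquad x\in\cX .
\end{equation}
Step 3 derives \eqref{MQ} from tightness.

\step1 {\it We have $\sqrt M(1+|c|)/d\to0$.} By \eqref{Klow} and \eqref{MQ}, $M\E[\tau(\xi)^2;Z\le\lambda x/2]=O(1/\lambda)$. Since $M\tau(\xi)^2\ge(M\xi^2)\wedge1$, it follows that
$$
\frac{\sqrt M\,\xi}Z=\frac{\sqrt M}d\cdot\frac\cW Z-\frac{\sqrt M\,c}d\to0\quad\text{in probability.}
$$
If $\cW/Z$ is not constant, subtracting an independent copy shows that $\sqrt M/d\to0$. Otherwise this is assumed in \eqref{N}. In both cases it follows that $\sqrt Mc/d\to0$ as well.

\step2 {\it Comparison of ch.f.s.} By Step 1 and \eqref{MQ}, $\limsup_n\sqrt M\,\Gamma_L(\lambda x)\le C\epsilon_L$. Let $L\to\infty$ in Lemma \ref{lemnorm}. For $t=\lambda x$, $x\in\cX$, and each of the four functions $g$ we get
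\begin{equation}\label{small}
\|g\|_*=o(M^{-1/2}),\qquad\lambda\,\E[\tau(\xi);Z\le\lambda x/2]=o(M^{-1/2}).
\end{equation}
Take $h:=\sum_k\theta_kh_{\lambda x_k}$ with $x_k\in\cX$. For all real $z_k$,
$$
\Big|\e^{\i\sum_k\theta_kz_k}-1-\i\sum_k\theta_k\tau(z_k)\Big|\le C_\theta\sum_k\tau(z_k)^2 .
$$
Consequently $\|a^\pm\|_*=o(M^{-1/2})$ by \eqref{small}, and $I:=\mu^{-1}\int a^+=O(1/M)$ by \eqref{MQ}. By Lemma \ref{lemtwo}, the ch.f.\ of one regenerative source is $1+I+o(1/M)$. That of one Poisson source is $\e^I=1+I+O(M^{-2})$.

The joint ch.f.s of $A_n$ and $A_n^*$ at finitely many points are products of $O(M)$ such factors, with finitely many different vectors $\theta$. All factors have modulus at most $1$, so the two products differ by $o(1)$.

\step3 {\it Tightness implies \eqref{MQ}.} Suppose that $MQ(\lambda x)\to\infty$ along a subsequence, for some $x\in\cX$. For $0\le s\le1$ let $Q^{(s)}$ be $Q(\lambda x)$ with $w$ replaced by $sw$. By dominated convergence it is continuous in $s$, and $Q^{(0)}=0$. So we can choose $s_n\in(0,1)$ with $MQ^{(s_n)}=1$. The inequalities
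$$
\tau(z)^2\le s^{-2}\tau(sz)^2,\qquad|\tau(z)-s^{-1}\tau(sz)|\le s^{-3}\tau(sz)^2
$$
give $Q^{(1)}\le2s^{-3}Q^{(s)}$. Hence $s_n\to0$.

By tightness, one of $s_nA_n(x,1)$, $s_nA_n^*(x,1)$ tends to $0$ in probability. Steps 1 and 2 apply to $\cX=\{x\}$ with the normalization $d_n/s_n$, which still satisfies \eqref{N}. So both sequences tend to $0$.

Let $\Pi_n$ be the L\'evy measure of the compound Poisson variable $s_nA_n^*(x,1)$. Then $\int(\e^{\i\theta z}-1)\Pi_n(\d z)\to0$ locally uniformly in $\theta$. Integrating the real part over $\theta\in[0,1]$ gives $\int\tau^2\d\Pi_n\to0$. The imaginary part at $\theta=1$, together with $|\sin z-\tau(z)|\le2\tau(z)^2$, gives $\int\tau\,\d\Pi_n\to0$. This contradicts
$$
\int\tau^2\d\Pi_n+\Big|\int\tau\,\d\Pi_n\Big|=\frac{MQ^{(s_n)}}\mu=\frac1\mu
$$
and proves the theorem. \hfill$\Box$

\subsection{Functional limits}

\begin{theorem}\label{thmfun}
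Assume \eqref{N}. If $A_n^*$ converges in law in $\D$, then $A_n$ converges in law in $\D$ to the same limit.
\end{theorem}

Let $\cN$ be the point process of all pairs $(u,\cC)=(T_j,\cC_j)$ with $-Z<u\le\lambda$ in the first $M$ regenerative sources. Let $\cN^*$ be its Poisson counterpart. Both have the same finite mean measure $\Lambda$, the restriction of $M\mu^{-1}\d u\,\P(\cC\in\cdot)$. We write $\cN(g):=\int g\,\d\cN$. Attach random signs to the points of $\cN^*$, and denote the resulting signed measure by $\cN^\eps$. For a family of functions $g=(g_x)$ put
$$
R(g):=\E\sup_x|\cN^\eps(g_x)| .
$$
The points of either sign form two independent Poisson processes with mean $\Lambda/2$. Jensen's inequality, applied to each, gives
\begin{equation}\label{sym}
\E\sup_x|(\cN^*-\Lambda)(g_x)|\le2R(g).
\end{equation}

The next lemma extends \eqref{sym} to $\cN$ when each $g_x$ sees at most one cycle of a source. Its proof uses Le Cam's Poissonization and the known interpolation method behind Slepian-type inequalities for infinitely divisible vectors; see \cite{ST,HPS,BBM}.

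\begin{lem}\label{lemcomp}
Let $(g_x)$ be a countable, uniformly bounded family. Suppose that for each $x$ there is a time $t_x$ such that $g_x(u,\cC)=0$ unless $u\le t_x<u+Z$. Then $\E\sup_x|(\cN-\Lambda)(g_x)|\le26R(g)$.
\end{lem}

\noi{\bf Proof.} By monotone convergence we may take the family finite and regard $g$ as a vector. First let $g\ge0$. The vectors $g^{(j)}:=g(T_j,\cC_j)$ from one source have disjoint supports. Let $G$ be their sum and $m:=M\E G=\Lambda(g)$.

Let $\Xi_1:=\sum_{i\le M}\sum_{l\le\pi_i}G_{il}$, where $G_{il}$ are copies of $G$, $\pi_i$ are Poisson with mean $1$, and all are independent. The conditional mean of $\Xi_1-m$ given $(G_{i1})_{i\le M}$ is $(1-\e^{-1})\sum_i(G_{i1}-\E G)$. Hence
\begin{equation}\label{depois}
\E\|\cN(g)-m\|\le(1-\e^{-1})^{-1}\E\|\Xi_1-m\| .
\end{equation}

Both functions $F_\pm(z):=\max_x(\pm(z_x-m_x))_+$ satisfy
\begin{equation}\label{submod}
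F\Big(z+\sum_jg^{(j)}\Big)-F(z)\le\sum_j\{F(z+g^{(j)})-F(z)\} .
\end{equation}
For $F_+$, the left side is the largest of the nonnegative terms on the right. For $F_-$, choose a coordinate $x$ attaining the maximum in $F_-(z)$. Only a term with $g_x^{(j)}\ne0$ can be nonzero, and there is at most one such term. Since $F_-$ is nonincreasing, \eqref{submod} follows.

The vector $\Xi_1$ is compound Poisson with L\'evy measure $\Pi_1:=M\P(G\in\cdot)$. The vector $\Xi_0:=\cN^*(g)$ is compound Poisson with L\'evy measure $\Pi_0:=M\E\sum_j\delta_{g^{(j)}}$. Let $\Xi_s$ correspond to $s\Pi_1+(1-s)\Pi_0$. Differentiating the convolution exponential and using \eqref{submod}, we get
$$
\frac{\d}{\d s}\E F_\pm(\Xi_s)=\int\E[F_\pm(\Xi_s+z)-F_\pm(\Xi_s)]\,(\Pi_1-\Pi_0)(\d z)\le0 .
$$
Therefore $\E\|\Xi_1-m\|\le\E F_+(\Xi_0)+\E F_-(\Xi_0)\le4R(g)$, by \eqref{sym}.

For general $g$, apply this bound and \eqref{depois} to the positive and negative parts $g_\pm$. The contraction inequality \cite[Thm.~4.12]{LT} states that applying a $1$-Lipschitz map fixing $0$ to the coefficients at most doubles the expected supremum of absolute Rademacher sums. Thus $R(g_\pm)\le2R(g)$. Finally, $16/(1-\e^{-1})<26$. \hfill$\Box$

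\medskip

\noi{\bf Proof of Theorem \ref{thmfun}.} The sequence $A_n^*(\cdot,1)$ is tight in $C[0,1]$. So Theorem \ref{thmeq} and relations \eqref{MQ}, \eqref{small} apply with $\cX=(0,1]$. By Lemma \ref{lemdA}, it suffices to prove that $A_n(\cdot,1)$ is tight in $C[0,1]$.

Associate with a point $(u,\cC)$ the path $\phi(x):=h_{\lambda x}(u,\cC)$, $x\in[0,1]$. Fix $\eta\in(0,1)$ and put $\phi^\eta:=\phi\1(\|\phi\|\le\eta)$. Then
\begin{equation}\label{three}
A_n(\cdot,1)=\cN(\phi-\phi^\eta)+\Lambda(\phi^\eta)+(\cN-\Lambda)(\phi^\eta),
\end{equation}
and the same holds for $A_n^*$ with $\cN^*$. Let $\omega_\delta$ denote the modulus of continuity.

\step1 {\it The first two terms of \eqref{three} are tight.} Let $S:=\cN^\eps(\phi^\eta)$. The difference of two independent copies of $A_n^*(\cdot,1)$ is a sum of paths $\phi$ with random signs over a Poisson process with mean $2\Lambda$. Apply L\'evy's inequalities conditionally on its points. For $\rho=\|\cdot\|$ or $\rho=\omega_\delta$, and $r>0$, they give
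$$
\big(1-\e^{-\Lambda(\rho(\phi)>r)}\big)\vee\P(\rho(S)>r)\le4\P\big(\rho(A_n^*(\cdot,1))>r/2\big).
$$
Hence $S$ is tight, and $\sup_n\Lambda(\omega_\delta(\phi)>r)\to0$ as $\delta\to0$. For each $x$, $\Lambda(|\phi(x)|>\eta/2)$ is bounded in $n$ by \eqref{MQ}. Using a sufficiently fine grid of points $x$, we get
\begin{equation}\label{big}
\sup_n\Lambda(\|\phi\|>\eta)<\infty .
\end{equation}
So in either model the first term of \eqref{three} has a bounded expected number of summands. The probability that one of them has $\omega_\delta(\phi)>r$ is at most $\Lambda(\omega_\delta(\phi)>r)$. This term is therefore tight in both models.

The path $S$ is the value at time $1$ of a symmetric compound Poisson process with jumps of norm at most $\eta$. The strong Markov property and L\'evy's inequality give $\P(\|S\|>k(r+\eta))\le(2\P(\|S\|>r))^k$, $k\ge1$. Thus $\|S\|$ is uniformly integrable, and
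\begin{equation}\label{Omega}
\Omega(\delta):=\sup_n\E\,\omega_\delta(S)\to0\qquad(\delta\to0).
\end{equation}
By \eqref{sym}, $(\cN^*-\Lambda)(\phi^\eta)$ is tight. By \eqref{three} for $A_n^*$, the deterministic sequence $\Lambda(\phi^\eta)$ is relatively compact.

\step2 {\it Splitting the increments of the last term.} Let $1/\delta\ge2$ be an integer. Divide $(0,1]$ into blocks $(k\delta,(k+1)\delta]$, and let $x_\delta$ be the left endpoint of the block containing $x$. Put
$$
\xi^\sharp:=\sup_t\Big|\int_0^tw(s)\d s\Big|,\qquad\zeta:=\xi\1(Z\le\delta\lambda,\ \xi^\sharp\le\eta).
$$
Then $\phi^\eta(x)-\phi^\eta(x_\delta)=g_x^1+g_x^2+g_x^3$, where
\begin{gather*}
g_x^1:=(\phi^\eta(x)-\phi^\eta(x_\delta))\1(u\le\lambda x_\delta),\\
g_x^2:=(\phi^\eta(x)-\zeta)\1(\lambda x_\delta<u\le\lambda x),\qquad
g_x^3:=\zeta\1(\lambda x_\delta<u\le\lambda x).
\end{gather*}
The sum is continuous in $x$ on each block, so we may take suprema over rational $x$. The function $g_x^1$ vanishes unless the cycle covers $\lambda x_\delta$. The function $g_x^2$ vanishes unless it covers $\lambda x$, because $\phi^\eta(x)=\zeta$ when $\lambda x_\delta<u$ and $u+Z\le\lambda x$. Hence Lemma \ref{lemcomp} applies to $g^1$ and $g^2$.

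Clearly $R(g^1+g^2+g^3)\le\Omega(\delta)$. We claim that $R(g^2+g^3)\le2\Omega(\delta)$. Condition on $\cN^*$, and consider the event that a given block is the first on which $|\cN^\eps(g_x^2+g_x^3)|$ exceeds $r$. Reverse the signs of all points with $u/\lambda$ in this block. This preserves the event. On the block it leaves $\cN^\eps(g_x^1)$ unchanged and reverses $\cN^\eps(g_x^2+g_x^3)$. So $\omega_\delta(S)>r$ for at least one of the two sign configurations. Summing over blocks gives $\P(\sup_x|\cN^\eps(g_x^2+g_x^3)|>r)\le2\P(\omega_\delta(S)>r)$, which proves the claim.

Consequently $R(g^1)\le3\Omega(\delta)$ and $R(g^2)\le2\Omega(\delta)+R(g^3)$. By Lemma \ref{lemcomp},
\begin{equation}\label{g12}
\E\sup_x|(\cN-\Lambda)(g_x^1+g_x^2)|\le26\{5\Omega(\delta)+R(g^3)\}.
\end{equation}

\step3 {\it With $C$ independent of $\delta$ and $\eta$,}
\begin{equation}\label{g3}
\limsup_n\Big\{R(g^3)+\E\sup_x|(\cN-\Lambda)(g_x^3)|\Big\}\le C(\delta+\eta^2)^{1/4}.
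\end{equation}
We have $|\zeta|\le\eta$, and $M\lambda\E\zeta^2\le2MK(\lambda)\le C$ by \eqref{Klow}. Considering cycles that start in $(0,\lambda/2]$, we also see that
$$
\big|\E\zeta-\E[\tau(\xi);Z\le\delta\lambda]\big|\le\P(Z\le\delta\lambda,\ \xi^\sharp>\eta)\le\frac{2\mu}{M\lambda}\Lambda(\|\phi\|>\eta).
$$
Together with \eqref{big} and \eqref{small} for $x=2\delta$, this gives $\sqrt M\lambda\,\E\zeta\to0$.

List the cycles of the $M$ sources that start after time $0$ in order of their starting times, breaking ties by source number. Let $\zeta_1,\zeta_2,\dots$ be their values of $\zeta$. The starting time and source of each listed cycle are determined by the cycles covering $0$ and those listed earlier. The cycle itself is a copy of $\cC$ independent of these. Let $N(x)=\sum_{i\le M}N_i(x)$ count the starts in $(0,\lambda x]$, where $N_i$ refers to source $i$. Then $N(x)$ is a stopping time for the list. With $\bar N:=N-\E N$,
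\begin{equation}\label{mart}
(\cN-\Lambda)(g_x^3)=\sum_{N(x_\delta)<l\le N(x)}(\zeta_l-\E\zeta)+\{\bar N(x)-\bar N(x_\delta)\}\E\zeta .
\end{equation}

By \eqref{palm}, the number of starts of one source in an interval of length $t\ge1$ has second moment at most $2tU([0,t])/\mu\le Ct^2$. The Burkholder--Rosenthal martingale inequality bounds the fourth moment of the supremum, over one block, of the sum in \eqref{mart} by
$$
C\{(\E\zeta^2)^2\,\E N(\delta)^2+\E\zeta^4\,\E N(\delta)\}\le C(\delta^2+\delta\eta^2),\qquad\delta\lambda\ge1 .
$$
Summing over the $1/\delta$ blocks gives the bound \eqref{g3} for this term. The same calculation, with signed summands and a Poisson count, bounds $R(g^3)$.

For the last term of \eqref{mart}, let $\vartheta_i$ have distribution function $N_i(\cdot)/N_i(1)$ given the sources, with $\vartheta_i:=1$ if $N_i(1)=0$. Let $\eps_i$ be random signs. Symmetrization and Jensen's inequality give
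$$
\E\|\bar N\|\le2\E\sup_x\Big|\sum_i\eps_iN_i(1)\1(\vartheta_i\le x)\Big|\le4(M\E N_1(1)^2)^{1/2}\le C\sqrt M\lambda,
$$
where we ordered the $\vartheta_i$ and used Doob's inequality. Thus $|\E\zeta|\,\E\|\bar N\|\to0$, which proves \eqref{g3}.

\step4 {\it Conclusion.} Any continuous $\psi$ satisfies $\omega_\delta(\psi)\le3\sup_x|\psi(x)-\psi(x_\delta)|$. From Step 1, \eqref{g12} and \eqref{g3} we obtain, for $r>0$,
$$
\limsup_{\delta\to0}\limsup_n\P\big(\omega_\delta(A_n(\cdot,1))>r\big)\le C\sqrt\eta/r .
$$
Letting $\eta\to0$ proves tightness. \hfill$\Box$

\subsection{Gaussian, stable and intermediate limits}

Let $\E\|W\|_1<\infty$ and $c_n=\E X=\E\cW/\mu$. The shot noise with pulse
$$
\widetilde W(t):=(W(t)-\E X)\1(0\le t<Z)
$$
has mean zero, so the two definitions of $A_n^*$ agree. Under \eqref{N}, any limit theorem for this shot noise, such as \cite[Thm.~2]{LPS}, becomes one for $X$. The term $-(\E X)\1(t<Z)$ explains why regenerative and Poisson inputs with the same {\it uncentered} pulse can scale differently, as observed in \cite{LPS}.

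\begin{cor}\label{corregen}
Let $\E\|W\|_1<\infty$, and let $(Z,V)=(Z,\widetilde W)$ satisfy {\rm(A1)--(A3)}. Then all assertions of Theorem \ref{thmshot}, including convergence in $\D$ in cases (i) and (iii), hold for the regenerative aggregate $A_n$ with $c_n=\E X$.
\end{cor}

\noi{\bf Proof.} Let $z$ be as in the proof of Theorem \ref{thmshot}. In cases (i)--(iii), $d^2/M$ is of order $\lambda b(z)^2\bar F(z)$, which tends to infinity since $2H>\varrho$. In case (iv) it is of order $\lambda^2b(z)^2\bar F(z)/z$, which tends to infinity since $2H-1>\varrho$. So \eqref{N} holds, and Theorems \ref{thmeq} and \ref{thmfun} apply. \hfill$\Box$

\medskip

For $M_n\sim\lambda_n^\gamma$ the transition occurs at $\gamma_0=\varrho-1$. For bounded $W$ and $\bar F$ regularly varying with $1<\varrho<2$, we take $b(t)=t$, and only (A2) has to be checked.

This contains the intermediate limit of \cite[Thm.~6]{LPS}. That theorem assumes that $W$ is bounded, $\bar F(t)\sim ct^{-\varrho}$, $\E|W(t)|=O(t^{-\varrho-\delta})$ and $\P(|\cW|>t)=O(t^{-\varrho-\delta})$ for some $\delta>0$. Splitting $\int|W|$ at $\epsilon t$, we get
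$$
\E\big[\|W\|_1/Z\,\big|\,Z>t\big]\le C\epsilon+C_\epsilon t^{-\delta}\qquad\text{for every }\epsilon>0 .
$$
Hence (A2) holds with $\Phi(s)=-(\E X)s$, and $J_\Phi$ is a multiple of the Telecom RF. The condition on the tail of $\cW$ is not needed.

\section{Examples}\label{s:ex}

The first three examples apply Corollary \ref{corregen}; in them $\bar F$ varies regularly with index $-\varrho$. The last three show what cannot be improved.

\paragraph{Example 1.} (Renewal-reward process.) Let $W(t)=\Theta\1(0\le t<Z)$ and $1<\varrho<2$. Suppose that the law of $\Theta$ given $Z>t$ converges weakly to that of $\Theta_\infty$, and that $\sup_{t\ge0}\E[|\Theta|^p\,|\,Z>t]<\infty$ for some $p>\varrho$. Then (A1)--(A3) hold with $b(t)=t$ and
$$
\Phi(s)=(\Theta_\infty-\E X)s .
$$
We obtain the slow and intermediate limits, also for infinite variance rewards, and the FBS limit if $p>2$. Here $J_\Phi$ is the intermediate limit of the continuous flow reward model of \cite{KT}, with signed rates.

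If $\Theta$ is nonconstant and independent of $Z$, then $\Theta_\infty-\E X$ takes both signs. The L\'evy measure of $J_\Phi(1,1)$ then charges both half-lines, so $J_\Phi$ is not a multiple of the Telecom RF. This confirms a suggestion made in \cite[Sec.~5.4]{LPS}.

\paragraph{Example 2.} (ON/OFF process.) Let $Z=Z^{\rm on}+Z^{\rm off}$, $W(t)=\1(0\le t<Z^{\rm on})$ and $1<\varrho<2$. The two periods may be dependent. Suppose that
\begin{equation}\label{frac}
\text{the law of $Z^{\rm on}/Z$ given $Z>t$ converges to that of some $Y\in[0,1]$.}
\end{equation}
Then cases (i)--(iii) hold with $b(t)=t$ and $\Phi(s)=s\wedge Y-(\E X)s$.

In particular, let the periods be independent, with regularly varying tails of the same index and $\P(Z^{\rm on}>t)/\bar F(t)\to\pi\in(0,1)$. Equal indices are excluded in \cite{DK}. A long cycle is then caused by exactly one long period, so $Y$ is Bernoulli with mean $\pi$. The intermediate RF is
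$$
J_\Phi(x,y)=(1-\E X)\,J'(x,\pi y)-(\E X)\,J''(x,(1-\pi)y),
$$
where $J'$ and $J''$ are independent Telecom RFs.

\paragraph{Example 3.} (Workload process.) Let $W(t)=(Z^{\rm on}-t)_+$, $t\ge0$. This unbounded pulse is listed in \cite{LPS} but is not covered by the limit theorems there. Assume \eqref{frac} with $\P(Y>0)>0$, and let $2<\varrho<4$. Take $b(t)=t^2$. Since $|\widetilde W|\le Z+\E X$, (A3) holds for every $p$. Condition (A2) holds in the norm $\|\varphi'\|_1$, with $\Phi'(s)=(Y-s)_+$.

The slow limit is a $(\varrho/2)$-stable L\'evy sheet, and the intermediate limit is $J_\Phi$ with $H=2$. If $3<\varrho<4$, the fast limit is a multiple of FBS with $H_1=(5-\varrho)/2$. If $2<\varrho<3$, the input has infinite variance and the fast limit is $x\widetilde L_{\varrho-1}(y)$.

\paragraph{Example 4.} (Gaussian and stable limits without an intermediate limit.) Let $\bar F(t)=t^{-\varrho}$, $t\ge1$, with $1<\varrho<2$, and let $\eps$ be a random sign independent of $Z$. On $\{k!\le Z<(k+1)!\}$ put, for $0\le t<Z$,
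$$
W(t):=\eps\,t/Z\quad(k\text{ even}),\qquad W(t):=\eps\,(1-t/Z)\quad(k\text{ odd}).
$$
Then $|W|\le1$, $\E X=0$ and $\cW=\eps Z/2$. Because of the signs, ${\rm Cov}(X(0),X(t))=\mu^{-1}\E\int W(s)W(s+t)\d s$. This is unchanged by time reversal of the pulse, and equals a positive constant times $t^{1-\varrho}$ for $t\ge1$. So \cite[Thms.~4, 5]{LPS} give the FBS limit for all $\gamma>\varrho-1$ and the stable limit for all $0<\gamma<\varrho-1$.

Now take $\lambda_n=d_n=n!\sqrt n$ and $M_n=\lfloor\lambda_n^{\varrho-1}\rfloor$. The proof of Theorem \ref{thmshot}(iii) uses (A2) only for $Z\in(\epsilon\lambda_n,\lambda_n/\epsilon]$, and this range lies in $[n!,(n+1)!)$ for large $n$. By Theorem \ref{thmeq}, $A_n$ converges to $J_\Phi(x,y/\mu)$, with $\Phi'(s)=\eps s$ along even $n$ and $\Phi'(s)=\eps(1-s)$ along odd $n$.

These limits differ. Consider the L\'evy measure of the vector of increments over $x\in(0,1]$, $(1,2]$, $(2,3]$. It gives no mass to $\{z_1>z_2>z_3>0\}$ in the first case, and positive mass in the second. Hence there is no limit at $\gamma=\varrho-1$, and (A2) cannot simply be omitted.

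\paragraph{Example 5.} (Condition \eqref{N} is needed.) Let $Z=1$, $W(t)=\sin2\pi t$ on $[0,1)$, $c_n=0$, $\lambda_n=M_n=n$ and $d_n=\sqrt n$. Then $A_n(1,1)=0$. On the other hand, $\int_0^tX^*(s)\d s=G(t)-G(0)$, where $G$ is stationary and $1$-dependent with positive finite variance. So the finite-dimensional distributions of $A_n^*$ converge to those of a Gaussian RF with positive variance at $(1,1)$.

\paragraph{Example 6.} (The converse of Theorem \ref{thmfun} is false.) Let $Z=1$, $c_n=0$, $M_n=n$, $d_n=\sqrt{n\lambda_n}$ and $\ell_n:=d_n/n$. On $[0,1]$ let $\int_0^tW$ be the sum of $\eps t$, with a random sign $\eps$, and an independent spike. With probability $p_k$, $k\ge2$, the spike has type $k$ and equals $\ell_k(1-|2k^3t-1|)_+$. Otherwise it is zero. Since $\cW=\eps$, \eqref{N} holds.

Put $\lambda_1:=1$ and $p_n:=2^{-n}/\lambda_{n-1}$. Then choose $\lambda_n$ so large that $\ell_n\ge n\ell_{n-1}$ and that, with probability at least $1-1/n$, a Poisson process of rate $np_n$ has $n$ points in some subinterval of $[0,\lambda_n-1]$ of length $n^{-3}/4$.

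The contribution of the signs converges in $\D$ to a Brownian sheet in both models. For the shot noise this follows from the central limit theorem, the bound $Cx^2$ on the fourth moment at $(x,1)$, and Lemma \ref{lemdA}. Theorem \ref{thmfun}, applied to the pulse without spikes, then gives it for the regenerative model. In both models the expected number of spikes of type larger than $n$ meeting $[0,\lambda_n]$ is $O(n2^{-n})$.

The $n$ regenerative sources have fixed independent uniform phases. With probability at least $1-1/n$ these are more than $n^{-3}$ apart modulo $1$, and then spikes of type $n$ never overlap. Lower types add at most $n\ell_{n-1}\le\ell_n$ at any time. So, with probability tending to $1$, the spikes contribute at most $2/n$ to $A_n$, uniformly on $[0,1]^2$. Thus $A_n$ converges in $\D$.

The spikes contribute $G_n(x)-G_n(0)$ to $A_n^*(x,1)$, where $d_nG_n(x)\ge0$ is their total height at time $\lambda_nx$. For fixed $x$, a spike of type $n$ is present with probability at most $n^{-2}$, and lower types add at most $1/n$ to $\E G_n(x)$. So $G_n(x)\to0$ in probability. But $\sup_xG_n(x)\ge n\ell_n/(2d_n)=1/2$ with probability tending to $1$, by the choice of $\lambda_n$. Hence $A_n^*(\cdot,1)$ is not tight in $C[0,1]$.

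\end{document}
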